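# Quasi-3 Menon designs beyond powers of two

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric design is *quasi-3* if any three distinct blocks meet in one of exactly two numbers of points. Quasi-3 designs with the Menon parameters 2-$(4u^2,2u^2-u,u^2-u)$ have been known only when $u$ is a power of 2, and their existence for any other $u$ has been an open problem. We construct them for $u=2^tw$, where $w$ is any odd number in which every prime factor has exponent at least 14, and $t$ is sufficiently large. In particular, $u$ can be a multiple of any prescribed integer. The proof uses a new existence theorem for Hadamard matrices with prescribed column blocks.

## 1. Introduction

### Previous results

Quasi-3 designs were introduced by Cameron [6]. Up to complementation, the known examples are of three kinds (see [5, 13]):

- symmetric designs with $\lambda\le2$;
- point–hyperplane designs of projective spaces;
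- designs with parameters
$$2\text{-}(4u^2,\ 2u^2-u,\ u^2-u)\quad\text{and triple intersection numbers}\quad \tfrac{u^2}{2}-u,\ \ \tfrac{u^2}{2}-\tfrac u2, \tag{1}$$
where $u$ is a power of 2. These include the designs with the symmetric difference property [9].

Bracken [3] states the problem as follows: "when $u$ is not a power of two the existence of these designs is an open problem. This family of quasi-3 designs could exist for all even $u$, no case has been ruled out or proven."

As a substitute he introduced *pseudo* quasi-3 designs. From a Hadamard matrix of order $u$ he built a design in which (1) holds for the triples containing one of $2u$ special blocks, out of $4u^2$. This suffices to produce quasi-symmetric designs and, by McGuire's theorem [12], codes meeting the Grey–Rankin bound. Other constructions of those designs and codes appear in [4, 7]. Munemasa and Tonchev [14] excluded two parameter sets for quasi-3 designs outside the family (1). To my knowledge, no case of (1) in which $u$ has an odd prime factor has been constructed.

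### New results

**Theorem 1.** *Let $w$ be an odd positive integer such that $p^{14}\mid w$ for every prime $p\mid w$. For all sufficiently large $t$ there is a quasi-3 design with parameters (1) and $u=2^tw$.*

Thus the restriction to powers of two is not necessary, and every positive integer divides some admissible $u$. In these designs the derived and residual designs at every block are quasi-symmetric.

The main tool is the following theorem. A *sign matrix* is a matrix with entries $\pm1$.

**Theorem 2.** *Let $A_1,\dots,A_k$ be sign matrices with $n$ rows each and $n$ columns in total, and suppose $A_j^TA_j=nI$ for each $j$. Then for some $t$ there is a Hadamard matrix of order $2^tn$ with the following property. Its columns are partitioned into blocks, $2^t$ of each type $j=1,\dots,k$, and the restriction of any row to a block of type $j$ is, up to sign, a row of $A_j$.*

No relation between the different $A_j$ is assumed. When each $A_j$ is a single column, we recover the qualitative form of Seberry's theorem [15] that a Hadamard matrix of order $2^tn$ exists for some $t$.

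We give no bound on $t$. Small cases, such as $u=6$, remain open.

### Method

We need a Hadamard matrix of order $N$ in which the entrywise product of any three rows has sum $\pm\sqrt N$. Sections 3 and 4 develop a way to adjust many quantities independently, at the cost of multiplying the order by a power of 2. Section 5 uses this to prove Theorem 2. Section 6 applies Theorem 2 to functions of polynomials over $\mathbb F_p$, to make the triple sums divisible by the required odd number. Section 7 then corrects their absolute values.

We use two classical theorems.

**Ax–Katz theorem** [2, 10]. Let $P_1,\dots,P_r\in\mathbb F_p[x_1,\dots,x_\nu]$ have positive degrees $d_1,\dots,d_r$ with $\sum d_i\le\nu$. Then their number of common zeros is divisible by $p^{\lceil(\nu-\sum d_i)/\max d_i\rceil}$.

**Graver–Jurkat theorem** [8]. Let $z$ be an integer-valued function on the 3-subsets of a finite set with at least six elements. Suppose that for every pair, the sum of $z$ over the 3-subsets containing that pair is zero. Then $z$ is an integer combination of *octahedra*. An octahedron is the signed sum of eight triples obtained by expanding $(a_1-b_1)(a_2-b_2)(a_3-b_3)$, for six distinct elements.

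**Notation.** Put $\mathbb D=\mathbb Z[1/2]$, a principal ideal domain. Numbers and matrices over $\mathbb D$ are called *dyadic*. Functions on finite sets are row vectors, and $fg$ is their entrywise product. The all-ones matrix is $J$. For $K$ a power of 2, $H_K$ is the Sylvester Hadamard matrix, whose first row is all ones.

## 2. The Hadamard formulation

A *$k$-sum* of a sign matrix $H$ is the sum of the entries of the product of $k$ of its rows, not necessarily distinct. For a set $\tau$ of rows write
$$T_\tau(H)=\sum_x\prod_{a\in\tau}H_{ax}.$$
The 3-sums are exactly the $T_\tau(H)$ with $|\tau|\in\{1,3\}$. Call a Hadamard matrix of order $N$ *3-flat* if all its 3-sums are $\pm\sqrt N$. The next lemma is standard; compare [5].

**Lemma 3.** *(a) Kronecker products of 3-flat matrices are 3-flat, and the matrix $J-2I$ of order 4 is 3-flat.*

*(b) A 3-flat matrix of order $N=4u^2>4$ gives a quasi-3 design with parameters (1).*

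*Proof.* (a) The 3-sums multiply under Kronecker products. The rows of $J-2I$ have sum 2, and the product of three distinct rows is minus the fourth.

(b) Negate rows so that all row sums are $2u$. Take as blocks the sets of positions of $-1$ in the rows. Each block has $(N-2u)/2=2u^2-u$ points, and two blocks share $(N-4u)/4=u^2-u$ points. Three blocks share $(N-6u-T_{\{a,b,c\}})/8$ points, which is one of the two numbers in (1).

The column sums are also $2u$, since $H^TH=NI$. Orthogonality of rows $a$ and $b$ therefore gives $\sum_{c\ne a,b}T_{\{a,b,c\}}=-4u$. As $N-2>2$, both signs occur. ∎

## 3. Dyadic linear algebra

**Lemma 4.** *Suppose a finite linear system with rational coefficients has a dyadic solution. Then its dyadic solutions are dense in its real solutions. In particular, if it has a real solution with all coordinates positive, it has such a dyadic solution.*

*Proof.* The real solution space of the homogeneous system has a basis of integer vectors, and $\mathbb D$ is dense in $\mathbb R$. ∎

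**Lemma 5.** *Let $G$ be a symmetric dyadic matrix.*

*(a) If $G$ is positive definite, then for every sufficiently large power $K$ of 2 there is a square dyadic matrix $R$ with $R^TR=G\otimes I_K$.*

*(b) If $G$ is positive semidefinite, then $G=R^TR$ for some rectangular dyadic matrix $R$.*

*Proof.* (a) Let $B_1,\dots,B_r$ be a $\mathbb D$-basis of $\mathbb D[G]$, a commutative ring of symmetric matrices. Choose a dyadic $\epsilon>0$ such that $G'=G-2\epsilon\sum_i(I+B_i^2)$ is positive definite.

The positive square root of $G'$ lies in $\mathbb R[G]$. Approximating it, we find $P\in\mathbb D[G]$ such that $G'-P^2=\sum_i\delta_iB_i$, with $\delta_i$ dyadic and $|\delta_i|<4\epsilon$. Then
$$G=P^2+\sum_i\Big((\epsilon+\tfrac{\delta_i}4)(I+B_i)^2+(\epsilon-\tfrac{\delta_i}4)(I-B_i)^2\Big).$$
A positive dyadic number is a sum of dyadic squares. Hence $G=\sum_{i=1}^sP_i^2$ for some $P_i\in\mathbb D[G]$.

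For $K\ge2^s$, the Hurwitz–Radon matrices
$$C_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_{K/2^i}\qquad(1\le i\le s)$$
are symmetric, anticommuting involutions. Take $R=\sum_iP_i\otimes C_i$.

(b) The kernel of $G$ over $\mathbb D$ is a direct summand, so a change of basis reduces us to the definite case. Now apply (a) and keep the columns of $R$ belonging to one copy of $G$. ∎

A *list* is a sequence of real row vectors whose length is a power of 2, at least 4. We identify it with the matrix having these rows. A *repetition* of a list consists of $2^s$ copies of it, for some $s\ge0$.

A *layer* is the following operation on a list. Partition its terms into pairs and replace each pair $(v,v')$ by
$$\Big(\frac{v+v'}{\sqrt2},\ \frac{v-v'}{\sqrt2}\Big).$$
Then reorder the terms and change their signs arbitrarily. The identity is a product of two layers.

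**Lemma 6.** *Let $X,X'$ be dyadic lists of the same length. Suppose their terms generate the same nonzero $\mathbb D$-module, and $X^TX=X'^TX'$. Then for every sufficiently large power $K$ of 4, an even number of layers carries the $K$-fold repetition of $X$ to that of $X'$.*

*Proof. Step 1.* We recall a reduction of Amy, Glaudell and Ross [1]. Any dyadic matrix with orthonormal columns can be brought to the form $\binom I0$ by two kinds of row operation: signed permutations, and applying $\frac12H_4$ to four rows.

Indeed, write the first column as $2^{-k}z$ with $z$ integral. If $k\ge1$, then $\sum z_i^2=4^k$ shows that the number of odd entries is a multiple of 4. Change signs to make these entries $1\bmod4$, and apply $\frac12H_4$ to them in groups of four. All entries become even, so $k$ decreases. Eventually the column becomes the first standard basis vector. The other columns then vanish in the first row, and we continue by induction.

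In particular, such a matrix extends to a dyadic orthogonal matrix.

On a list, each of these row operations is a product of two layers. For $\frac12H_4$, use the pairs $12,34$ and then $13,24$, pairing the other positions in the same way both times. So every dyadic orthogonal transformation of a list is a product of an even number of layers.

*Step 2.* Use coordinates with respect to a basis of the common module. Then $X$ and $X'$ have dyadic left inverses $Y$ and $Y'$, and they still have a common Gram matrix $G=X^TX$. The system
$$PX=X',\qquad P^TX'=X$$
has the dyadic solution $P=X'Y+Y'^TX^T-Y'^TGY$. It also has the real solution $P_0=X'G^{-1}X^T$.

Every solution maps the column space of $X$ isometrically onto that of $X'$, and maps the orthogonal complement of the first into that of the second. The solution $P_0$ vanishes on this complement. By Lemma 4 there is therefore a dyadic solution $P$ of operator norm at most 1.

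By Lemma 5(b), $I-P^TP=R^TR$ with $R$ dyadic. Since $X^T(I-P^TP)X=0$, we have $RX=0$. Thus $\binom PR$ has orthonormal columns and maps $X$ to $\binom{X'}0$.

*Step 3.* Let $L$ be the length of the lists. For large $K$, pad $\binom PR$ with zero rows and extend it to a dyadic orthogonal matrix $O$ of order $KL$. Then $O\binom X0=\binom{X'}0$.

The dyadic orthogonal matrix $V=K^{-1/2}H_K\otimes I_L$ maps the $K$-fold repetition of $X$ to $\sqrt K\binom X0$, and likewise for $X'$. Apply Step 1 to $V^TOV$. ∎

## 4. Performing many layers with one Fourier transform

Let $\Gamma$ be an elementary abelian 2-group, with character group $\widehat\Gamma$. For a vector-valued function $g$ on $\Gamma$, put
$$\widehat g(\chi)=|\Gamma|^{-1/2}\sum_{\gamma\in\Gamma}\chi(\gamma)g(\gamma).$$

The next lemma uses one sign function for each element of a set to perform an independently chosen layer for each odd subset. It combines the Maiorana–McFarland construction of bent functions [11] with polynomial interpolation.

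**Lemma 7.** *Let $\mathcal T$ be a nonempty set of odd-sized subsets of a finite set $\Omega$. For each $\tau\in\mathcal T$, let $f_\tau$ be a list indexed by a common set $Y$, and let $f'_\tau$ be obtained from $f_\tau$ by a layer.*

*Then there are an elementary abelian 2-group $\Gamma$, a map $\rho:\Gamma\to Y$, and functions $\varepsilon_a:\Gamma\to\{\pm1\}$ for $a\in\Omega$, with the following property. For every $\tau\in\mathcal T$, the Fourier transform of*
$$g_\tau(\gamma)=\Big(\prod_{a\in\tau}\varepsilon_a(\gamma)\Big)f_\tau(\rho(\gamma))$$
*is, up to the order and signs of its terms, a repetition of $f'_\tau$.*

*Proof.* By repeating all the lists and layers, we may assume $|Y|=2q$ with $q\ge2^{|\Omega|}$. Identify $Y$ with an elementary abelian 2-group in any way. Choose elements $\lambda_a\in\mathbb F_q$, for $a\in\Omega$, linearly independent over $\mathbb F_2$. The sums $\lambda_\tau=\sum_{a\in\tau}\lambda_a$ are distinct.

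For each $\tau$, label the $q$ pairs used in its layer by the elements of $\mathbb F_q$. This gives a two-to-one map $c_\tau:Y\to\mathbb F_q$.

Put $r=|\mathcal T|$, and let $\mathcal P_i$ be the space of polynomials in $\mathbb F_q[x]$ of degree less than $i$. By interpolation, for each $y\in Y$ there is $\phi_y\in\mathcal P_r$ with $\phi_y(\lambda_\tau)=c_\tau(y)$ for all $\tau$. Fix a nondegenerate $\mathbb F_2$-bilinear form $\langle\ ,\ \rangle:\mathcal P_r\times\mathcal P_r\to\mathbb F_2$, and define
$$\Gamma=Y\times\mathcal P_{r-1}\times\mathcal P_r,\qquad\rho(y,h,z)=y,\qquad\varepsilon_a(y,h,z)=(-1)^{\langle\phi_y+(x+\lambda_a)h,\ z\rangle}.$$
Because $|\tau|$ is odd,
$$\prod_{a\in\tau}\varepsilon_a(y,h,z)=(-1)^{\langle\phi_y+(x+\lambda_\tau)h,\ z\rangle}.$$

A character of $\Gamma$ has the form $\xi(y,h)(-1)^{\langle\psi,z\rangle}$, where $\xi$ is a character of $Y\times\mathcal P_{r-1}$ and $\psi\in\mathcal P_r$. Since $|\Gamma|=2q^{2r}$, summing over $z$ gives
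$$\widehat g_\tau(\xi,\psi)=\frac1{\sqrt2}\sum_{(y,h):\ \phi_y+(x+\lambda_\tau)h=\psi}\xi(y,h)f_\tau(y).$$

For a given $y$, the equation under the sum is solvable exactly when $c_\tau(y)=\psi(\lambda_\tau)$, and then $h$ is unique. So the sum has two terms, belonging to the pair $\{y,y'\}$ labelled $\psi(\lambda_\tau)$. Its value is $\pm(f_\tau(y)\pm f_\tau(y'))/\sqrt2$.

As $\xi$ varies, the two relative signs occur equally often. As $\psi$ varies, all pairs occur equally often. ∎

Let $\Sigma$ be a set of vectors closed under negation. Say that a list is *$D$ layers from $\Sigma$* if some sequence of exactly $D$ layers carries it to a list with all terms in $\Sigma$. We use Lemma 7 in the following form.

> $(*)$ If each $f_\tau$ is $D\ge1$ layers from a set $\Sigma_\tau$, then $\Gamma,\rho,\varepsilon_a$ can be chosen so that each $\widehat g_\tau$ is $D-1$ layers from $\Sigma_\tau$.

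To see this, apply the lemma to the first layer of each sequence. The remaining layers can be performed separately in each copy of the repetition.

Below, a *family* of matrices is always indexed by a set whose size is a power of 2, at least 4. Repeated members are allowed.

## 5. Proof of Theorem 2

We may assume $n\ge2$. Let $\Lambda_j$ be the $\mathbb D$-module generated by the rows of $A_j$. Put $\Lambda=\bigoplus_j\Lambda_j\subseteq\mathbb D^n$. It has rank $n$.

An *arrangement* is a real square matrix $U$ of order $Kn$, with $K$ a power of 2, such that $UU^T=KnI$, together with a partition of its columns into $K$ blocks of each type $j$. A block of type $j$ has as many columns as $A_j$.

For a row $a$ and a block $b$, let $U_{ab}$ be the restriction of that row to that block. Call $U$ *admissible* if $U_{ab}\in\Lambda_j$ whenever $b$ has type $j$. We must find an arrangement in which each such $U_{ab}$ lies in
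$$\Sigma_j=\{\pm\text{ rows of }A_j\}.$$

**Step 1: an admissible arrangement with one prescribed row.** Let $s$ be a row of the concatenation $(A_1\ \cdots\ A_k)$. Then $s\in\Lambda$ and $ss^T=n$.

The module $\Lambda\cap s^\perp$ is a direct summand of $\Lambda$ of rank $n-1$. Let the rows of $E_0$ be a basis of it, and append one row to obtain a basis matrix $E$ of $\Lambda$. Since $nI=\bigoplus_jA_j^TA_j$, we can write
$$nI-s^Ts=E^TGE$$
with $G$ symmetric and dyadic.

The left side annihilates $s^T$, and only the last coordinate of $Es^T$ is nonzero. So the last row and column of $G$ vanish. The left side is also positive semidefinite of rank $n-1$. Hence it equals $E_0^TG_0E_0$, with $G_0$ dyadic and positive definite.

By Lemma 5(a), $G_0\otimes I_K=R^TR$ with $R$ square and dyadic. We choose one power $K$ of 4 that works for all $n$ choices of $s$, and put $N=Kn$. The square matrix
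$$U=\begin{pmatrix}s\otimes H_K\\ \sqrt K\,R\,(E_0\otimes I_K)\end{pmatrix}$$
satisfies $U^TU=NI$, and its rows lie in $\Lambda\otimes\mathbb D^K$. It is therefore an admissible arrangement.

Write $U_i$ for this matrix when $s$ is the $i$th row of $(A_1\ \cdots\ A_k)$, and write $\sigma_i$ for its first row. On every block of type $j$, the vector $\sigma_i$ equals the $i$th row of $A_j$.

**Step 2: linking the arrangements.** For $1\le i,i'\le n$, start with
$$\begin{pmatrix}U_i&U_{i'}\\U_i&-U_{i'}\end{pmatrix}.$$
Let $r_2,r_3$ be the second and third rows of $U_i$, and let $r'_2,r'_3$ be those of $U_{i'}$. Replace the four rows $(r_2,\pm r'_2)$, $(r_3,\pm r'_3)$ by the four rows $(r_2\pm r_3,0)$, $(0,r'_2\pm r'_3)$.

The result $W_{ii'}$ is an admissible arrangement of order $2N$ containing the row $(\sigma_i,\sigma_{i'})$. Two of these matrices share a row whenever they have the same first index or the same second index.

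Let $\mathcal W$ be the set of all row permutations of the matrices $W_{ii'}$. Let $B_0$ be the square matrix whose rows are the vectors $(\sigma_i,\sigma_i)$, each repeated $2K$ times, and let $\mathcal B$ be the set of its row permutations. The members of $\mathcal W$ have orthogonal rows, while the members of $\mathcal B$ have the entries we want.

**Step 3: matching second moments.** For a row vector $r$ with block restrictions $r_b$, put $q(r)=(r_b^Tr_b)_b$. For a matrix $M$ with rows $M_a$, put
$$Q(M)=\sum_a\mathbf e_a\otimes q(M_a),$$
where the $\mathbf e_a$ are standard basis vectors. Thus $Q(M)$ records $M_{ab}^TM_{ab}$ at every position $(a,b)$. For all $M\in\mathcal W\cup\mathcal B$,
$$\sum_aq(M_a)=(2NI)_b. \tag{2}$$

Let $\mathcal N$ be the integer span of the differences $Q(W)-Q(W')$ with $W,W'\in\mathcal W$. Suppose $r,r'$ are rows of one $W_{ii'}$. Placing them in positions $a,a'$ and then exchanging them shows that
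$$(\mathbf e_a-\mathbf e_{a'})\otimes(q(r)-q(r'))\in\mathcal N.$$
By the shared rows in Step 2, the same holds when $r$ and $r'$ come from different members of $\mathcal W$.

Every row of $B_0$ occurs in a member of $\mathcal W$. So for any $W\in\mathcal W$, equation (2) gives
$$Q(B_0)-Q(W)=\sum_a(\mathbf e_a-\mathbf e_1)\otimes\big(q((B_0)_a)-q(W_a)\big)\in\mathcal N.$$
Consequently the system
$$\sum_{W\in\mathcal W}\alpha_WQ(W)=\sum_{B\in\mathcal B}\beta_BQ(B),\qquad\sum\alpha_W=\sum\beta_B=1$$
has an integer solution. By (2), the uniform weights are a positive real solution. Lemma 4 gives a positive dyadic solution.

Clearing denominators, we obtain families $(W(y))_{y\in Y}$ and $(B(y))_{y\in Y}$ that contain every member of $\mathcal W$ and $\mathcal B$ respectively. At each position $(a,b)$, the lists $(W(y)_{ab})_y$ and $(B(y)_{ab})_y$ have the same Gram matrix $X^TX$. If $b$ has type $j$, both lists lie in $\Lambda_j$ and contain every row of $A_j$, so both generate $\Lambda_j$.

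Apply Lemma 6 at every position, with a common repetition, and pad with pairs of layers. For some $D$ we obtain the following statement.

> $(\mathrm A_D)$ There is a family of arrangements $(W(y))_{y\in Y}$, with a common order and block partition, such that every list $(W(y)_{ab})_y$ is $D$ layers from $\Sigma_j$, where $j$ is the type of $b$.

**Step 4: $(\mathrm A_D)$ implies $(\mathrm A_{D-1})$ for $D\ge1$.** Let $m$ be the order of the $W(y)$. Let $\Omega$ consist of the rows, the blocks, and one further symbol $\infty$. Apply $(*)$ to the sets $\tau=\{a,b,\infty\}$ and the lists $f_\tau(y)=W(y)_{ab}$.

The matrix $V(\gamma)$ defined by $V(\gamma)_{ab}=g_{\{a,b,\infty\}}(\gamma)$ arises from $W(\rho(\gamma))$ by negating rows and blocks. Hence $V(\gamma)V(\gamma)^T=mI$. For $\theta\in\widehat\Gamma$ form the block matrix
$$W^\theta=\big(\widehat V(\theta\chi\chi')\big)_{\chi,\chi'\in\widehat\Gamma}.$$
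By orthogonality of characters,
$$\sum_{\chi'}\widehat V(\theta\chi_1\chi')\,\widehat V(\theta\chi_2\chi')^T=\sum_\gamma\chi_1(\gamma)\chi_2(\gamma)V(\gamma)V(\gamma)^T=m|\Gamma|\,\delta_{\chi_1,\chi_2}I.$$
So $W^\theta$ is an arrangement, in which the block $(b,\chi')$ has the type of $b$. As $\theta$ varies, its entry at position $((a,\chi),(b,\chi'))$ runs through the list $\widehat g_{\{a,b,\infty\}}$. The family $(W^\theta)_\theta$ therefore satisfies $(\mathrm A_{D-1})$.

Any member of a family satisfying $(\mathrm A_0)$ is the required Hadamard matrix. ∎

## 6. Hadamard matrices with divisible 3-sums and 4-sums

**Proposition 8.** *Let $p$ be an odd prime and $e\ge8$. For some $t$ there is a Hadamard matrix of order $2^tp^e$ whose 3-sums are divisible by $p^{e-6}$ and whose 4-sums are divisible by $p^{e-8}$.*

*Proof.* Take an integer $\kappa$ that is large in terms of $p$ and $e$. Put $\nu=(e+1)\kappa$ and $X=\mathbb F_p^\nu$. Let $S$ be the set of functions $X\to\{\pm1\}$ of the form $\Phi(P_1,\dots,P_r)$, where $\Phi$ is arbitrary and the $P_i$ are polynomials with
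$$\deg P_i\le\kappa,\qquad\sum_i\deg P_i\le2\kappa.$$

Write $Z(P)\subseteq X$ for the zero set of $P$. Let $\Lambda$ be the $\mathbb D$-span of the indicator functions of the sets $Z(P)$ with $\deg P\le\kappa$, including $Z(0)=X$. Let $\mathcal L$ be the $\mathbb D$-span of the matrices $f^Tg$ with $f,g\in\Lambda$.

**Step 1: divisibility.** Let $k\in\{3,4\}$, let $s_1,\dots,s_k\in S$, and let $\deg P\le\kappa$. The function $1_{Z(P)}s_1\cdots s_k$ is constant on the fibres of a tuple of polynomials, each of degree at most $\kappa$, whose degrees sum to at most $(2k+1)\kappa$. By Ax–Katz, every fibre has size divisible by $p^{e-2k}$. Hence
$$\sum_{x\in Z(P)}s_1(x)\cdots s_k(x)\equiv0\pmod{p^{e-2k}}. \tag{3}$$

**Step 2: $p^eI\in\mathcal L$.** The sum of $f^Tf$ over the indicators $f$ of all affine hyperplanes is $p^{\nu-1}I$ plus an integer multiple of $J$. So the class of $I$ in $\mathbb D^{X\times X}/\mathcal L$ has $p$-power order.

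Let $\mathcal O=\mathbb Z_p[\zeta]$, where $\mathbb Z_p$ is the ring of $p$-adic integers and $\zeta$ is a primitive $p$th root of unity. Extension of scalars to $\mathcal O$ is injective on the $p$-power torsion of a finitely generated $\mathbb D$-module. It therefore suffices to prove $p^eI\in\mathcal O\mathcal L$.

We use Gauss sums, as in Ax's method [2]. Let $\omega:\mathbb F_p\to\mathbb Z_p$ be the Teichmüller character, with $\omega(0)=0$. Put $\mathfrak g=\sum_{a\ne0}\omega(a)^{-1}\zeta^a$. Then
$$\sum_{a\ne0}\omega(a)^{-1}\zeta^{ab}=\mathfrak g\,\omega(b)\qquad(b\in\mathbb F_p).$$
Also $\mathfrak g\equiv-(\zeta-1)\pmod{(\zeta-1)^2}$, so $\mathfrak g^{p-1}$ is $p$ times a unit.

We claim that for every monomial $M$ and every integer $h\ge1$,
$$\deg M\le h\kappa(p-1)\quad\Longrightarrow\quad p^{h-1}\omega(M)\in\mathcal O\Lambda. \tag{4}$$
Write $M=M_1\cdots M_L$, where $L=h(p-1)$ and each $M_i$ is a monomial of degree at most $\kappa$, possibly 1. For $a\in(\mathbb F_p^*)^L$ put $P_a=\sum a_iM_i$ and $c_a=\omega(a_1\cdots a_L)^{-1}$. Then
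$$\mathfrak g^L\omega(M)=\sum_ac_a\zeta^{P_a}.$$
We have $\sum_ac_a=0$, and $c_{\lambda a}=c_a$ for $\lambda\in\mathbb F_p^*$. Replacing $a$ by $\lambda a$ and summing over $\lambda$ gives
$$(p-1)\mathfrak g^L\omega(M)=\sum_ac_a\big(p\,1_{Z(P_a)}-1\big)=p\sum_ac_a1_{Z(P_a)}.$$
Since $\mathfrak g^L$ is $p^h$ times a unit, (4) follows.

For $a,b\in\mathbb F_p$, orthogonality of characters gives
$$\delta_{a,b}=1-\omega(a)^{p-1}-\omega(b)^{p-1}+\frac1{p-1}\sum_{i=1}^{p-2}\omega(a)^i\omega(b)^{p-1-i}+\frac p{p-1}\,\omega(a)^{p-1}\omega(b)^{p-1}.$$
Multiply these identities over the $\nu$ coordinates. This expresses $I$ as a $\mathbb Z_p$-combination of matrices $p^v\omega(M)^T\omega(M')$, where $v$ counts the coordinates in which the last term is chosen, and
$$\deg M+\deg M'\le(\nu+v)(p-1)\le(e+1+v)\kappa(p-1).$$

Let $h,h'\ge1$ be least such that (4) applies to $M,M'$ respectively. Unless $M=M'=1$, we have $(h+h'-2)\kappa(p-1)<\deg M+\deg M'$. So in all cases $h+h'-2\le e+v$. Thus $p^{e+v}\omega(M)^T\omega(M')\in\mathcal O\mathcal L$, which completes Step 2.

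**Step 3: $p^eI$ lies in the $\mathbb D$-span $\mathcal M$ of $\{s^Ts:s\in S\}$.** The module $\Lambda$ is spanned by sign functions that depend on one polynomial of degree at most $\kappa$. If $f,g$ are two such functions, then $1$, $f$, $g$, $fg$ and
$$s_\pm=\tfrac12\big(f+g\pm(1-fg)\big)$$
all belong to $S$. Therefore
$$f^Tg+g^Tf-1^T(fg)-(fg)^T1=2s_+^Ts_++2s_-^Ts_--f^Tf-g^Tg-(fg)^T(fg)-J\ \in\ \mathcal M.$$

By Step 2, $p^eI=\sum_i\mu_if_i^Tg_i$ for such functions $f_i,g_i$ and dyadic $\mu_i$. Comparing diagonals shows that $\sum_i\mu_if_ig_i$ is the constant function $p^e$. Summing the displayed relation with the weights $\mu_i$ gives $2p^e(I-J)\in\mathcal M$. Since $J\in\mathcal M$, we get $p^eI\in\mathcal M$.

**Step 4: some $s_0\in S$ satisfies $\big(\sum_xs_0(x)\big)^2<|X|$.** Put $\ell=\lfloor\sqrt\nu\rfloor$. Let $R$ be the largest integer with $R\equiv-1\pmod p$ and $\ell+2R\le\nu$, and put $c=(R+1)/p$. For large $\kappa$ we have
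$$R>0,\qquad R+c\le p^\ell,\qquad\ell p+2\le\kappa,\qquad2(\ell+R+1)>\nu.$$
The last inequality follows from $\ell+2R>\nu-2p$ and $\ell\ge2p$.

Choose disjoint groups of coordinates $\xi\in\mathbb F_p^\ell$ and $y,z\in\mathbb F_p^R$. Put $Q_r=y_1z_1+\dots+y_rz_r$. Fix $\eta:\mathbb F_p\to\{\pm1\}$ with $\eta(0)=1$ and $\sum_{a\ne0}\eta(a)=0$.

The form $Q_r$ takes all nonzero values equally often. So the mean of $\eta(Q_r)$ is the probability that $Q_r=0$, which is $(1+(p-1)p^{-r})/p$. The sum of these means over $1\le r\le R$ is $c-p^{-R-1}$.

Choose distinct points $\xi^{(1)},\dots,\xi^{(R)}\in\mathbb F_p^\ell$, and set $s_0=\eta(Q_r)$ on the set where $\xi=\xi^{(r)}$. On each of the other $p^\ell-R$ fibres of $\xi$ make $s_0$ constant, using $-1$ exactly $c$ more times than $+1$. This is possible because $R+c=(p+1)c-1$ is odd and at most $p^\ell$. The mean of $s_0$ is $-p^{-\ell-R-1}$, and its square is less than $p^{-\nu}$, as required.

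Finally, $s_0$ is a function of the $\ell$ coordinates of $\xi$ and of the polynomial $\sum_r1_{\xi=\xi^{(r)}}Q_r$, which has degree at most $\ell(p-1)+2$. These degrees sum to at most $\kappa$, so $s_0\in S$.

**Step 5: assembly.** The affine group of $X$ is 2-transitive and preserves $S$. The average of $s^Ts$ over an orbit is therefore $I+\beta(J-I)$, where
$$\Big(\sum_xs(x)\Big)^2=|X|+\beta|X|(|X|-1).$$
The constant functions have $\beta=1$, and $s_0$ has $\beta<0$. Give every orbit a positive weight, and increase the weight of one of these two orbits until the off-diagonal terms cancel. After scaling, $p^eI=\sum_{s\in S}\mu_ss^Ts$ with all $\mu_s$ real and positive.

By Step 3 and Lemma 4, the $\mu_s$ can be taken positive and dyadic. Clearing denominators gives a matrix $A$ with rows in $S$ and $A^TA=nI$, where $n=2^{t_0}p^e$. The diagonal shows that $A$ has $n$ rows. We may take $t_0$ as large as we wish.

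By Step 2, each row of $p^eI$ lies in $\Lambda$. Summing its entries shows that $p^e$ is a $\mathbb D$-combination of the numbers $|Z(P)|$. Hence some $X'=Z(P)$, with $\deg P\le\kappa$, has size not divisible by $p^{e+1}$. Then $\gcd(|X|,|X'|)$ divides $p^e$. So for large $t_0$ we have
$$n=n_1|X|+n_2|X'|$$
with nonnegative integers $n_1,n_2$.

Apply Theorem 2 to $n_1$ copies of $A$ and $n_2$ copies of its restriction to the columns $X'$. Each $k$-sum of the resulting Hadamard matrix is a signed sum of expressions of the form (3), one for each block. ∎

## 7. Proof of Theorem 1

Fix an odd prime $p$ and an exponent $e\ge14$. We first find a family of matrices whose 3-sums have the right divisibility and the right mean square.

**Proposition 9.** *There is a family $(F(y))_{y\in Y}$ of Hadamard matrices of a common order $N=4^tp^{2e}$ such that, for each set $\tau$ of one or three rows, the numbers*
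$$f_\tau(y)=T_\tau(F(y))/\sqrt N$$
*are dyadic and satisfy $\sum_yf_\tau(y)^2=|Y|$.*

*Proof.* Let $h_1,\dots,h_m$ be the rows of the matrix $H$ of Proposition 8, where $m=2^tp^e$. For $d\in\{\pm1\}^m$, let $F_d$ be the matrix with rows
$$1\otimes(dh_b)\quad(1\le b\le m),\qquad(h_1h_a)\otimes h_b\quad(2\le a\le m,\ 1\le b\le m).$$
It is a Hadamard matrix of order $N=m^2$. Call the rows of the first kind *special*.

A 3-sum of non-special rows is the product of a 4-sum and a 3-sum of $H$. It is divisible by $p^{2e-14}$, and hence by $p^e$. If at least one of the three rows is special, the first tensor factor contributes an inner product of two rows of $H$, which is $0$ or $m$. So all 3-sums of $F_d$ are divisible by $p^e$.

Let $\mathcal F$ be the set of all row permutations of the matrices $F_d$. For $F\in\mathcal F$ define the dyadic vector
$$z(F)=\big(T_\tau(F)^2/N-1\big)_{|\tau|\in\{1,3\}}.$$
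Apply Parseval's identity to the all-ones vector, and to the product of two distinct rows $a,b$. This shows that $z=z(F)$ satisfies
$$\sum_az_{\{a\}}=0,\qquad z_{\{a\}}+z_{\{b\}}+\sum_{c\ne a,b}z_{\{a,b,c\}}=0. \tag{5}$$

The average of $z(F)$ over $\mathcal F$ is constant on singletons and constant on triples, so it is zero by (5). Thus the system
$$\sum_{F\in\mathcal F}\alpha_Fz(F)=0,\qquad\sum_{F\in\mathcal F}\alpha_F=1 \tag{6}$$
has a positive real solution. If it also has a dyadic solution, then Lemma 4 gives a positive dyadic solution, and clearing denominators gives the required family.

Let $\mathcal N$ be the $\mathbb D$-span of the differences $z(F)-z(F')$. It is invariant under permutations of the rows, and its elements satisfy (5). To solve (6) over $\mathbb D$, it suffices to show that $z(F)\in\mathcal N$ for some $F\in\mathcal F$.

Let $d$ range over the four sign vectors with $d_3=\dots=d_m=1$, and put
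$$v=\sum_dd_1d_2\,z(F_d)\in\mathcal N.$$
If $\tau$ consists of special rows, then $T_\tau(F_d)/m=\sum_ld_l\prod_{b\in\tau}h_b(l)$. For such $\tau$ it follows that
$$v_\tau=8\prod_{b\in\tau}\sigma_b,\qquad\text{where }\sigma_b=h_b(1)h_b(2).$$
The first two columns of $H$ are orthogonal, so half of the $\sigma_b$ equal 1. Choose distinct special rows $a_1,a_2,a_3$ with $\sigma=1$ and $b_1,b_2,b_3$ with $\sigma=-1$. Let $\pi_i$ be the transposition $(a_i\ b_i)$. We obtain two kinds of elements of $\mathcal N$.

- The singleton part of $(1-\pi_1)v$ is $16(\mathbf e_{a_1}-\mathbf e_{b_1})$. By permutation invariance, every dyadic vector on singletons with sum zero is the singleton part of an element of $\mathcal N$.
- The vector $(1-\pi_1)(1-\pi_2)(1-\pi_3)v$ vanishes at every set fixed by one of the $\pi_i$. On the remaining eight triples it is 64 times an octahedron. So $\mathcal N$ contains all octahedra.

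Subtract from $z(F)$ an element of $\mathcal N$ with the same singleton part. By (5), the remainder sums to zero over the triples containing any given pair. By the Graver–Jurkat theorem it is a dyadic combination of octahedra. Hence $z(F)\in\mathcal N$. ∎

**Proposition 10.** *For some $s$ there is a 3-flat Hadamard matrix of order $4^sp^{2e}$.*

*Proof.* Take the family of Proposition 9. The sum $\sum_yf_\tau(y)^2=|Y|$ is a unit of $\mathbb D$, so the terms of each list $f_\tau$ generate $\mathbb D$. Lemma 6 therefore applies to $f_\tau$ and the all-ones list. After a common repetition, and padding with pairs of layers, the following holds for some $D$.

> $(\mathrm B_D)$ There is a family $(F(y))_{y\in Y}$ of Hadamard matrices, of a common order $N$ with odd part $p^{2e}$, such that each list $f_\tau(y)=T_\tau(F(y))/\sqrt N$ with $|\tau|\in\{1,3\}$ is $D$ layers from $\{\pm1\}$.

Suppose $D\ge1$. Apply $(*)$ with $\Omega$ the set of rows. For $\theta\in\widehat\Gamma$ define
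$$F^\theta_{(a,\chi),(x,\gamma)}=\theta(\gamma)\,\chi(\gamma)\,\varepsilon_a(\gamma)\,F(\rho(\gamma))_{ax}\qquad(\chi\in\widehat\Gamma,\ \gamma\in\Gamma).$$
Summing first over $x$ and then over $\gamma$ shows that distinct rows are orthogonal. So $F^\theta$ is a Hadamard matrix of order $N|\Gamma|$.

Let $\tau'$ be a set of one or three of its rows. Let $\tau$ be the set of first coordinates that occur an odd number of times in $\tau'$, and let $\chi'$ be the product of the second coordinates. Then $|\tau|\in\{1,3\}$, and
$$\frac{T_{\tau'}(F^\theta)}{\sqrt{N|\Gamma|}}=\frac1{\sqrt{|\Gamma|}}\sum_\gamma\theta(\gamma)\chi'(\gamma)\Big(\prod_{a\in\tau}\varepsilon_a(\gamma)\Big)f_\tau(\rho(\gamma))=\widehat g_\tau(\theta\chi').$$
As $\theta$ varies, this runs through the list $\widehat g_\tau$. Hence the family $(F^\theta)_\theta$ satisfies $(\mathrm B_{D-1})$.

By induction $(\mathrm B_0)$ holds, and every member of that family is 3-flat. Its order is a square because its 3-sums are integers. ∎

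*Proof of Theorem 1.* Take the Kronecker product of the matrices of Proposition 10 over the prime powers $p^e$ exactly dividing $w$. By Lemma 3(a), this is a 3-flat matrix of order $4^sw^2$ for some $s$. Further Kronecker products with $J-2I$ give a 3-flat matrix of order $4(2^tw)^2$ for every sufficiently large $t$. Lemma 3(b) gives the design. ∎
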